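\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\e}{\mathrm e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hyperbolic groups with infinitely many growth gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of growth rates of the subgroups of a hyperbolic group with a fixed word metric. We construct an example in which this set has infinitely many gaps, answering a question of Coulon, Louvaris, Wise and Yehuda. In this example the growth rates close to the ambient rate $\omega$ cluster around the values $\omega-c/k^2$, where $k$ is an integer. We also show that hyperbolic groups with property (T) can have arbitrarily many gaps, and that the density of subgroup growth rates depends on the generating set. The main tool is a cogrowth formula for suitable generating sets, obtained by inverting the complete growth series.
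\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $G$ be a group with a generating set $S$, and let $|\cdot|$ be the associated word length. All generating sets of an ambient group $G$ are assumed to be finite and symmetric, and not to contain $1$. The \textit{growth rate} of a subgroup $H\le G$ is
$$
\omega_H=\limsup_{n\to\infty}\frac{\log\sharp\{h\in H:|h|\le n\}}{n}.
$$
For hyperbolic $G$, this is the combinatorial counterpart of the critical exponent of a Kleinian group. We are concerned with the set of values that it takes.

\begin{defn}
The \textit{growth spectrum} of $(G,S)$ is the set $\Spec(G,S)=\{\omega_H:H\le G\}$. A \textit{gap} is a connected component of $[0,\omega_G]\setminus\overline{\Spec(G,S)}$. We say that \textit{growth density} holds if the growth rates of the finitely generated subgroups are dense in $[0,\omega_G]$.
\end{defn}

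Two opposite kinds of behavior are known.

\begin{examples}\leavevmode
\begin{itemize}
\item Subgroups of infinite index have growth rates arbitrarily close to $\omega_G$ in free groups, by Dahmani--Futer--Wise \cite{DFW}; Li--Wise \cite{LW} extended this to special groups. Growth density for free groups is due to Louvaris--Wise--Yehuda \cite{LWY}, see also \cite{Ti}. Coulon--Louvaris--Wise--Yehuda \cite{CLWY} proved that the spectrum of a free or surface group is all of $[0,\omega_G]$.
\item A hyperbolic group with property (T) has a gap just below $\omega_G$. This theorem of Coulon--Dal'Bo--Sambusetti \cite{CDS}, see also \cite{CDST}, generalizes Corlette's gap for quaternionic hyperbolic lattices \cite{Co}.
\end{itemize}
\end{examples}

For an arbitrary hyperbolic group, the spectrum contains $[0,\omega_G/2]$ by \cite[Theorem B]{CLWY}. That paper asks whether a spectrum can have several gaps, and its list of open problems includes the following.

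\begin{quest}[\cite{CLWY}]\label{Quest}\leavevmode
\begin{enumerate}
\item Is the number of gaps finite? Can further gaps be produced from a short exact sequence?
\item Is growth density independent of the generating set?
\end{enumerate}
\end{quest}

In this paper we answer both parts. To our knowledge, the gap at the top was the only gap previously known to occur in a hyperbolic group.

\subsection{Main result}
Let $A$ be an infinite, finitely presented, simple group with property (T). The Rips construction of Ollivier--Wise \cite{OW} provides an exact sequence
\begin{equation}\label{Rips}
1\longrightarrow N\longrightarrow G\longrightarrow A*\Z\longrightarrow1,
\end{equation}
where $G$ is torsion-free hyperbolic and $N$ is an infinite group with property (T).

\begin{thm}\label{MainThm}
Let $G$ be as in \eqref{Rips}. For every $\theta>0$ there are a generating set $S$ of $G$ and constants $c,s_0>0$ such that the quantity
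$$
n(H)=\sqrt{\frac{c}{\omega_G-\omega_H}}
$$
has the following properties.
\begin{enumerate}
\item If $H\le G$ and $0<\omega_G-\omega_H\le s_0$, then $n(H)$ lies within $\theta$ of an integer.
\item Every sufficiently large integer lies within $\theta$ of $n(H)$ for some finitely generated $H\le G$ with $\omega_H<\omega_G$.
\end{enumerate}
\end{thm}

Take $\theta=1/4$. For large $k$, the intervals
$$
\Bigl(\omega_G-\frac{c}{(k+1/4)^2},\ \omega_G-\frac{c}{(k+3/4)^2}\Bigr)
$$
miss the spectrum by (1), and consecutive ones are separated by points of the spectrum by (2). This settles Question \ref{Quest}(1).

\begin{cor}
There is a torsion-free hyperbolic group $G$ with a generating set $S$ such that $\Spec(G,S)$ has infinitely many gaps.
\end{cor}

\begin{rem}
The gaps accumulate at $\omega_G$, so this group has no gap at the top. Item (1) covers all subgroups, whether finitely generated or not. The generating set is chosen for the purpose, and we make no claim about other generating sets of $G$.
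\end{rem}

\subsection{Gaps from Kazhdan subgroups}
Any finite number of gaps can be obtained by a much softer argument, which applies to familiar groups.

\begin{thm}\label{KazhdanThm}
Let $K_1,\dots,K_m$ be infinite subgroups with property (T) of a torsion-free hyperbolic group $G$. Assume that for $i<j$, no finite index subgroup of $K_j$ is conjugate into $K_i$. Then $\Spec(G,S)$ has at least $m$ gaps for some generating set $S$.
\end{thm}

For instance, let $G<\mathrm{Sp}(n,1)$ be a torsion-free uniform arithmetic lattice defined by a diagonal Hermitian form. For $2\le l\le n$ it contains a uniform lattice of $\mathrm{Sp}(l,1)$, which has property (T) and cohomological dimension $4l$. So $G$ has a word metric with at least $n-1$ gaps.

\subsection{Dependence on the generating set}
Skenderi--Yehuda \cite{SY} showed that the existence of a gap \emph{at the top} can depend on the generating set, but that it does not for non-elementary hyperbolic groups. Interior gaps behave differently, and Question \ref{Quest}(2) has a negative answer already among hyperbolic groups.

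\begin{thm}\label{DensityThm}
Let $K$ be an infinite torsion-free hyperbolic group with property (T), and let $G=K*F_r$, where $F_r$ is a free group of sufficiently large rank $r$. Then $G$ has generating sets $S$ and $S'$ such that
\begin{enumerate}
\item $\Spec(G,S)=[0,\omega_G]$, and growth density holds for $S$;
\item $\Spec(G,S')$ has a gap, so growth density fails for $S'$.
\end{enumerate}
\end{thm}

\subsection{Ingredients of the proofs and plan of the paper}
The difficulty in Theorem \ref{MainThm} is one of precision. Consecutive values of $c/k^2$ differ by a factor $1+O(1/k)$. Comparing $\omega_G-\omega_H$ with the spectral gap of $G/H$ up to a multiplicative constant is therefore not enough, however close to $1$ the constant may be. We proceed in three steps.

\medskip
\paragraph{\textbf{Sparse generators}}
We enlarge a given generating set by a large set $X\subseteq N$ whose letters are rare on every circuit of the Cayley graph. Such letters can be inserted between the old generators without changing the image in $G/N$, and they keep the old generators from interacting. Separating group elements by long loxodromic pieces is the idea behind the extension lemmas of Arzhantseva--Lysenok \cite{AL} and Yang \cite{Ya}. Our generating sets are also related to the free-like ones of Olshanskii--Sapir \cite{OS}.

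\medskip
\paragraph{\textbf{A cogrowth formula}}
We invert the complete growth series $\sum_g z^{|g|}g$ studied by Grigorchuk--Nagnibeda \cite{GN}, using an expansion over forbidden words in the manner of Goulden--Jackson \cite{GJ} and Anick \cite{An}. Sparsity makes the inverse $D(z)$ converge absolutely beyond $z=\e^{-\omega_G}$. For $H\ge N$, the number $\e^{-\omega_H}$ is then exactly the first $z$ at which $D(z)$ ceases to be positive definite on $\ell^2(G/H)$. In a free group, the analogous statement is Grigorchuk's formula \cite{Gr}; see \cite{Ba}. Property (T) for $N$ excludes, near the top of the spectrum, the subgroups which do not virtually contain $N$.

\medskip
\paragraph{\textbf{A one-dimensional eigenvalue problem}}
On a set with an action of $A*\Z$, property (T) forces a function of small energy to be concentrated on the fixed points of $A$. These form segments in the $\Z$--orbits, and a segment with $k-1$ points has first Dirichlet eigenvalue close to $\pi^2/k^2$. We show that the lower order terms of $D(z)$ multiply this value by a factor independent of the action, and otherwise change the effective length $k$ only by a small additive amount.

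\medskip
\paragraph{\textbf{Plan}}
Section \ref{SecPrelim} lists the results that we quote. In the first part we construct sparse generators (\S\ref{SecSparse}) and prove Theorems \ref{KazhdanThm} and \ref{DensityThm} (\S\ref{SecPrelude}). In the second part we invert the growth series (\S\ref{SecInverse}), derive the cogrowth formula (\S\ref{SecCogrowth}), solve the eigenvalue problem (\S\ref{SecEigen}), and prove Theorem \ref{MainThm} (\S\ref{SecEnd}).

\section{Preliminaries}\label{SecPrelim}

\subsection{Growth series}
For a finite set $U\subseteq G$, write $\mathbf U=\sum_{u\in U}u\in\Z G$. The $\ell^1$--norm on the group ring is denoted by $\|\cdot\|_1$. Let $\pi_H$ be the representation of $G$ on $\ell^2(G/H)$, and let $\delta_H$ be the indicator of the coset $H$. The growth rate $\omega_H$ does not change under conjugation or passage to a finite index subgroup.

The \textit{complete growth series} and its inverse are the elements
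$$
F(z)=\sum_{g\in G}z^{|g|}g,\qquad D(z)=F(z)^{-1}
$$
of $\Z G[[z]]$. The coefficients of $F$ are self-adjoint, that is, invariant under $g\mapsto g^{-1}$. Hence so are those of $D$. For small $z$ we have
\begin{equation}\label{Poincare}
P_H(z):=\sum_{h\in H}z^{|h|}=\ip{\pi_H(F(z))\delta_H}{\delta_H}.
\end{equation}
If $H$ is infinite, the radius of convergence of $P_H$ is $\e^{-\omega_H}$. We shall use Pringsheim's theorem: if a power series with non-negative coefficients has radius of convergence $R\in(0,\infty)$, then its sum does not extend holomorphically to a neighborhood of $R$.

Let $X$ consist of a basis of $F_r$ and its inverses. The sums $\Sigma_n$ over the spheres satisfy $\mathbf X\Sigma_1=\Sigma_2+2r$ and $\mathbf X\Sigma_n=\Sigma_{n+1}+(2r-1)\Sigma_{n-1}$ for $n\ge2$. So the inverse of the complete growth series of $(F_r,X)$ is
\begin{equation}\label{DX}
D_X(z)=\frac{1-z\mathbf X+(2r-1)z^2}{1-z^2}.
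\end{equation}

\begin{thm}\label{FreeFacts}
The following hold in $(F_r,X)$, $r\ge2$.
\begin{enumerate}
\item \cite[Theorem A]{CLWY} The growth spectrum is $[0,\log(2r-1)]$, and growth density holds.
\item \cite{Gr} If $\Gamma\le F_r$ and $\e^{\omega_\Gamma}>\sqrt{2r-1}$, then $\|\pi_\Gamma(\mathbf X)\|=\e^{\omega_\Gamma}+(2r-1)\e^{-\omega_\Gamma}$.
\end{enumerate}
In particular, $\|\pi_\Gamma(\mathbf X)\|$ takes every value in $(2\sqrt{2r-1},2r]$.
\end{thm}

\subsection{Property (T)}
An infinite group with property (T) is finitely generated and not cyclic. If a finite set $U$ generates such a group, there is $\kappa>0$ such that
\begin{equation}\label{Kazhdan}
\sum_{u\in U}\|f-uf\|^2\ge\kappa\|f\|^2
\end{equation}
for every vector $f$ of every unitary representation without non-zero invariant vectors; see \cite{BHV}. This applies to $\ell^2(Y)$ whenever all orbits in $Y$ are infinite. The sequence \eqref{Rips} exists by the following results.

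\begin{thm}\leavevmode
\begin{enumerate}
\item \cite{CR} There exist infinite, finitely presented, simple groups with property (T).
\item \cite{OW} Every finitely presented group is isomorphic to $G/N$, where $G$ is a torsion-free hyperbolic group and $N$ is a non-trivial normal subgroup with property (T).
\end{enumerate}
\end{thm}

\subsection{Malnormal subgroups and isolated components}
A family of subgroups $\{C_j\}$ of $G$ is \textit{malnormal} if $gC_ig^{-1}\cap C_j\neq1$ implies $i=j$ and $g\in C_j$.

\begin{thm}\label{Malnormal}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item \cite[Theorem C]{Ka} Every non-cyclic subgroup of $G$ contains a free group of rank two which is malnormal and quasiconvex in $G$.
\item \cite[Theorem 7.11]{Bo} The group $G$ is hyperbolic relative to any finite malnormal family of quasiconvex subgroups, in particular of cyclic subgroups.
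\end{enumerate}
\end{thm}

Let $G$ be hyperbolic relative to $\{C_j\}$, and let $T$ be a generating set. The \textit{relative Cayley graph} is the Cayley graph for the alphabet $T\sqcup\bigsqcup_j(C_j\setminus\{1\})$. A \textit{$C_j$--component} of a closed path is a maximal subpath labeled by letters of $C_j$. Its vertices lie in one left coset of $C_j$. It is \textit{isolated} if no other $C_j$--component of the path lies in that coset.

\begin{lem}[{\cite[Lemma 2.27]{Os}}]\label{Osin}
There are a finite set $\Omega\subseteq G$ and a constant $C_\Omega$ with the following property. Suppose that, for some $j$, the elements $g_1,\dots,g_k$ are represented by distinct isolated $C_j$--components of a closed path of length $\ell$. Then $g_i\in\langle\Omega\rangle$ and $\sum_i|g_i|_\Omega\le C_\Omega\ell$.
\end{lem}

\part{Sparse generators and first applications}

\section{Construction of sparse generators}\label{SecSparse}
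Throughout this section,
\begin{itemize}
\item $G$ is a torsion-free hyperbolic group with a generating set $T$;
\item $N\le G$ is a non-cyclic subgroup, not necessarily normal.
\end{itemize}
A \textit{circuit} is a closed edge path of length at least $3$ without repeated vertices.

\begin{defn}
A finite symmetric set $X\subseteq G\setminus(T\cup\{1\})$ is \textit{$\eta$--sparse} over $T$ if every circuit of length $\ell$ in $\Cay(G,T\cup X)$ has at most $\eta\ell$ edges labeled by $X$.
\end{defn}

\begin{prop}\label{Sparse}
For all $r\ge1$ and $\eta>0$, there is a set $X\subseteq N$ with $2r$ elements which is $\eta$--sparse over $T$.
\end{prop}

\begin{proof}
Let $\langle a,b\rangle\le N$ be a free group given by Theorem \ref{Malnormal}(1). The elements $g_j=a^jba^j$, $j\ge1$, freely generate a free group, since no letter $b^{\pm1}$ cancels in a reduced product of them. Each $\langle g_j\rangle$ is a free factor of $\langle a,b\rangle$, and the images of the $g_j$ in the abelianization of $\langle a,b\rangle$ are pairwise non-proportional. So the family $\{\langle g_j\rangle\}$ is malnormal in $\langle a,b\rangle$, and hence in $G$.

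Choose $3r$ of the $g_j$ with $\langle g_j\rangle\cap T=\emptyset$, and name them $u_i,v_i,w_i$ for $1\le i\le r$. Then $G$ is hyperbolic relative to the corresponding $3r$ cyclic groups. Let $\Omega$ and $C_\Omega$ be given by Lemma \ref{Osin}. For large $n$ set
$$
x_i=u_i^nv_i^nw_i^n,\qquad X=\{x_1^{\pm1},\dots,x_r^{\pm1}\}.
$$
This set has $2r$ elements and is disjoint from $T\cup\{1\}$.

Take a circuit of length $\ell$ in $\Cay(G,T\cup X)$. Replace each edge $\{h,hx_i\}$ by three edges labeled $u_i^n,v_i^n,w_i^n$. This gives a closed path $\gamma$ of length at most $3\ell$ in the relative Cayley graph.

Fix $i$, and suppose that the circuit has exactly $k\ge1$ edges of the form $\{h,hx_i\}$, say for $h=h_1,\dots,h_k$. The elements $h_1,\dots,h_k$ are distinct. Dropping the index $i$, put
$$
J_1=\langle u\rangle,\qquad J_2=u^n\langle v\rangle u^{-n},\qquad J_3=u^nv^n\langle w\rangle v^{-n}u^{-n}.
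$$
The $l$--th of the three edges replacing $\{h,hx\}$ and the $l$--th of those replacing $\{h',h'x\}$ lie in the same peripheral coset if and only if $hJ_l=h'J_l$.

Form the bipartite graph which joins each $h_p$ to the three cosets $h_pJ_l$. Since $J_1,J_2,J_3$ generate their free product, this graph is a forest. Suppose it has $m$ coset vertices, of which $m_1$ have degree one. Counting its $3k$ edges gives
$$
m_1+2(m-m_1)\le3k\le k+m .
$$
Thus $m\ge2k$ and $m_1\ge2m-3k\ge k$. A coset vertex of degree one corresponds to an edge of $\gamma$ which is by itself an isolated component.

Let $\beta(n)$ be the least $\Omega$--length of the $n$--th power of one of the $3r$ chosen elements, where elements outside $\langle\Omega\rangle$ have infinite length. As $\Omega$ is finite, $\beta(n)\to\infty$. Applying Lemma \ref{Osin} to $\langle u\rangle$, $\langle v\rangle$ and $\langle w\rangle$ gives $k\beta(n)\le9C_\Omega\ell$. Summing over $i$, the circuit has at most $9rC_\Omega\ell/\beta(n)$ edges labeled by $X$. This is at most $\eta\ell$ once $n$ is large, independently of the circuit.
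\end{proof}

\section{Prelude: finitely many gaps}\label{SecPrelude}
This section proves Theorems \ref{KazhdanThm} and \ref{DensityThm}. It is not needed in the second part.

\subsection{Free semigroups with a spectral gap}

\begin{lem}\label{Semigroup}
Let $K$ be an infinite subgroup with property (T) of a torsion-free hyperbolic group $G$. There are a finite set $U\subseteq K$ with $\sharp U\ge2$ and a constant $\rho<1$ such that
\begin{enumerate}
\item $U$ freely generates a free semigroup;
\item $\|\pi(\mathbf U)\|\le\rho\,\sharp U$ for every unitary representation $\pi$ of $K$ without non-zero invariant vectors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a finite set which generates $K$ and contains $1$. Let $T$ be a generating set of $G$ containing $B^{-1}B\setminus\{1\}$. By Proposition \ref{Sparse}, there is $x\in K$ such that $\{x^{\pm1}\}$ is $\frac14$--sparse over $T$. Put $U=Bx$.

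Suppose that two distinct positive words in $U$ represent the same element. Canceling their common prefix, we obtain
$$
b_1x\cdots b_px=1\qquad\text{or}\qquad x^{-1}c_q^{-1}\cdots c_2^{-1}x^{-1}(c_1^{-1}b_1)\,xb_2\cdots b_px=1,
$$
with $b_i,c_i\in B$, and with $b_1\ne c_1$ in the second case. Delete the factors equal to $1$. We get a non-empty word in $T\cup\{x^{\pm1}\}$ which represents $1$, has no two consecutive $T$--letters, and has no subword $x^{\pm1}x^{\mp1}$. A shortest non-empty subword representing $1$ has length at least $3$ and labels a circuit. At least a third of its letters are $x^{\pm1}$. This contradicts sparsity and proves (1).

The set $U^{-1}U=x^{-1}B^{-1}Bx$ generates $K$. So (2) follows from \eqref{Kazhdan} and the identity
\[
\|\pi(\mathbf U)f\|^2=(\sharp U)^2\|f\|^2-\frac12\sum_{u,v\in U}\|f-\pi(u^{-1}v)f\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{KazhdanThm}}
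Let $U_i\subseteq K_i$ be given by Lemma \ref{Semigroup}, with a common constant $\rho<1$, and fix a generating set $S_0$ of $G$. Given a large number $\nu_0$, let $n_i$ be, inductively, the least integer such that
$$
\nu_i:=(\sharp U_i)^{n_i}\ge10\nu_{i-1}\qquad(1\le i\le m).
$$
As $\nu_0\to\infty$, the ratios $\nu_i/\nu_0$ stay bounded and $n_i\to\infty$. We can therefore fix $\nu_0$ so that
$$
\sharp S_0+2\sum_{i=1}^m\rho^{n_i}\nu_i\le\nu_0 .
$$
Let $S$ be the union of $S_0$, the product sets $U_i^{n_i}$, and their inverses.

Given $H\le G$, let $j=j(H)$ be the largest $i$ such that $K_i$ has a finite orbit on $G/H$, with $j=0$ if there is none. The number of elements of $H$ of length $n$ is at most $\ip{\pi_H(\mathbf S)^n\delta_H}{\delta_H}$. Hence
$$
\e^{\omega_H}\le\|\pi_H(\mathbf S)\|\le\sharp S_0+2\sum_{i>j}\rho^{n_i}\nu_i+2\sum_{1\le i\le j}\nu_i\le3\nu_j .
$$
If $j\ge1$, then $H$ contains a conjugate of a finite index subgroup of $K_j$. Since $S\cap K_j$ contains a basis of a free semigroup of rank $\nu_j$, we get $\e^{\omega_H}\ge\e^{\omega_{K_j}}\ge\nu_j$.

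The spectrum thus misses the $m$ non-empty intervals $(\log3\nu_{j-1},\log\nu_j)$, $1\le j\le m$. By hypothesis $j(K_i)=i$, so the spectrum meets $[\log\nu_i,\log3\nu_i]$ for each $1\le i\le m$. The $m$ intervals therefore lie in distinct gaps.\qed

\subsection{Proof of Theorem \ref{DensityThm}}
Item (2) is Theorem \ref{KazhdanThm} with $m=1$. For (1), fix a generating set $T$ of $K$, with growth series $P_K$. Let $S=T\cup X$, where $X$ is the standard generating set of $F_r$. The subgroup $F_r$ is isometrically embedded. By Theorem \ref{FreeFacts}, its subgroups realize all of $[0,\log(2r-1)]$, and the finitely generated ones realize a dense subset. It remains to treat the interval $(\log r,\omega_G]$.

\medskip
\textbf{1. All values are attained.} Let $p:G\to F_r$ be the retraction killing $K$. By the normal form in a free product, $D=D_K+D_X-1$, where $D_K$ is the inverse of the complete growth series of $K$. Using \eqref{DX} we obtain
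$$
p(D(z))=\frac{z}{1-z^2}\bigl(\zeta(z)-\mathbf X\bigr),\qquad\text{where}\quad\zeta(z)=2rz+\frac{1-z^2}{zP_K(z)} .
$$
The function $\zeta(z)-2rz-1/z$ is holomorphic near $0$ and independent of $r$. So for large $r$ we have $\zeta'<0$ on $(0,1/r]$, and $\zeta(1/r)=r+O(1)$ lies in $(2\sqrt{2r-1},2r)$.

Let $\rho\in(\zeta(1/r),2r]$, and let $z_\rho\in(0,1/r)$ solve $\zeta(z_\rho)=\rho$. By Theorem \ref{FreeFacts} there is $\Gamma\le F_r$ with $\|\pi_\Gamma(\mathbf X)\|=\rho$; we take $\Gamma=F_r$ if $\rho=2r$. For $H=p^{-1}(\Gamma)$ and small $z>0$,
$$
P_H(z)=\frac{1-z^2}{z}\,R(\zeta(z)),\qquad R(\zeta)=\sum_{n\ge0}\ip{\pi_\Gamma(\mathbf X)^n\delta_\Gamma}{\delta_\Gamma}\,\zeta^{-n-1}.
$$
The Schreier graph of $\Gamma$ is connected, so its closed walks have exponential growth rate $\rho$. Thus $R$ is holomorphic for $|\zeta|>\rho$, and singular at $\rho$ by Pringsheim's theorem. Since $\zeta'(z_\rho)\ne0$, the function $P_H$ continues analytically along $(0,z_\rho)$ but not past $z_\rho$. By Pringsheim's theorem again, $\omega_H=-\log z_\rho$. As $\rho$ varies, these numbers fill $(\log r,\omega_G]$.

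\medskip
\textbf{2. Approximation by finitely generated subgroups.} Keep $H=p^{-1}(\Gamma)$, and fix $a\in K\setminus\{1\}$ and $x\in X$. Given $h\in H$, multiply it if necessary on the left by $a$ and on the right by $xax^{-1}$, so that its normal form starts in $K$ and ends in $F_r$. This map $H\to H$ is at most four-to-one and increases length by at most $4$. Hence for each $n$ there is a set $U\subseteq H$ of elements of this form, all of the same length $l\le n+4$, with
$$
\sharp U\ge\frac{\sharp\{h\in H:|h|\le n\}}{4(n+4)} .
$$
Normal forms of elements of $U$ concatenate, so $U$ freely generates a free semigroup. Therefore $\omega_H\ge\omega_{\langle U\rangle}\ge(\log\sharp U)/(n+4)$. The right-hand side tends to $\omega_H$ along a subsequence.\qed

\part{Infinitely many gaps}

\section{Inverting the complete growth series}\label{SecInverse}
In this section,
\begin{itemize}
\item $G$ is a torsion-free group with a generating set $T$;
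\item $X$ is $\frac16$--sparse over $T$, with $\sharp X=2r$ and $r\ge10^4\,\sharp T$;
\item the word metric is that of $S=T\cup X$.
\end{itemize}
By sparsity, $X$ is the standard generating set of a free subgroup of rank $r$. Our goal is the following expansion.

\begin{prop}\label{Expansion}
We have
$$
D(z)=D_X(z)-z\mathbf T+E(z),\qquad E(z)=\sum_{n\ge2}E_nz^n,
$$
where $E_n\in\Z G$ is self-adjoint and supported on elements of length at most $n$. There is a constant $C_0$ depending only on $\sharp T$ such that
\begin{equation}\label{Ebound}
\sum_{n\ge2}\|E_n\|_1(8|z|)^n\le C_0|z|^2\qquad\text{for }|z|\le1/r .
\end{equation}
\end{prop}

Order $S$, and call a word \textit{normal} if it is the lexicographically first geodesic word for the element that it represents. Subwords of normal words are normal, and so are single letters. An \textit{obstruction} is a non-normal word all of whose proper subwords are normal. A word is normal if and only if it contains no obstruction.

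\begin{lem}\label{Obstruction}
Let $w$ be an obstruction which is not of the form $xx^{-1}$ with $x\in X$. Then $w$ has at least two $T$--letters, and it has at least twice as many $T$--letters as $X$--letters.
\end{lem}

\begin{proof}
This is clear for $w=tt^{-1}$ with $t\in T$. In the remaining cases it suffices to show that at most a third of the letters of $w$ lie in $X$. Let $w'$ be the normal word representing the same element as $w$. If $w'$ is empty, then $w$ labels a circuit, since its proper subwords are geodesic, and sparsity applies.

Otherwise $w$ and $w'$ label embedded paths with the same endpoints. Suppose that these share another vertex. Then $w=w_1w_2$ and $w'=w_1'w_2'$, where $w_i$ is a proper subword of $w$ representing the same element as $w_i'$. All four words are normal, so $w=w'$, which is absurd. The two paths therefore form a circuit, whose length is at most twice that of $w$. The claim follows from $\frac16$--sparsity.
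\end{proof}

\begin{proof}[Proof of Proposition \ref{Expansion}]
Work first in the ring of power series in the non-commuting variables $S$. The inverse of the sum of all normal words is $\sum_w\mu(w)w$, where
$$
\mu(w)=\sum_{w=w_1\cdots w_l}(-1)^l
$$
and the sum runs over the factorizations into non-empty normal words. If $w$ has length $n$, then $|\mu(w)|\le2^n$. Substituting $zs\in\Z G[[z]]$ for each letter $s$ turns $\sum_w\mu(w)w$ into $D(z)$.

Call a word of length at least $2$ \textit{linked} if every pair of adjacent letters lies in an occurrence of an obstruction. Suppose that some adjacent pair in $w$ lies in no such occurrence. Adding or removing a cut between these two letters is then a sign-reversing involution on the factorizations, so $\mu(w)=0$.

By Lemma \ref{Obstruction}, a word in $X$ is normal exactly when it is reduced. So the words in $X$ contribute $D_X(z)$. The single letters of $T$ contribute $-z\mathbf T$. The remainder $E(z)$ comes from the linked words which contain a $T$--letter. Its coefficients are self-adjoint because those of $D$, $D_X$ and $z\mathbf T$ are.

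Let $w$ be a linked word with $j\ge1$ letters from $T$. Call a letter of $w$ \textit{covered} if it lies in an occurrence of an obstruction as in Lemma \ref{Obstruction}. Every $T$--letter is covered, so $j\ge2$. Suppose that $w$ has $p$ covered and $u$ uncovered $X$--letters. Choose a minimal family of such occurrences whose union is the set of covered letters. Each letter lies in at most two members of this family, so Lemma \ref{Obstruction} gives $p\le j$.

Since $w$ is linked, an uncovered letter is inverse to each of its neighbors. Hence $w$ is determined by its length together with the positions and values of its covered letters. The number of such words with given $j,p,u$ is thus at most $3^{j+p+u}(\sharp T)^j(2r)^p$. Consequently
$$
\sum_{n\ge2}\|E_n\|_1\Bigl(\frac8r\Bigr)^n
\le\sum_{j\ge2}\Bigl(\frac{48\,\sharp T}{r}\Bigr)^j\sum_{p=0}^j96^p\sum_{u\ge0}\Bigl(\frac{48}r\Bigr)^u
\le4\sum_{j\ge2}\Bigl(\frac{4608\,\sharp T}{r}\Bigr)^j\le\frac{C_0}{r^2},
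$$
with $C_0=8(4608\,\sharp T)^2$. This gives \eqref{Ebound}, because $(r|z|)^n\le(r|z|)^2$ for $n\ge2$.
\end{proof}

\section{A cogrowth formula}\label{SecCogrowth}
We keep the setting of \S\ref{SecInverse} and assume in addition that
\begin{itemize}
\item $N$ is an infinite normal subgroup of $G$ with property (T), generated by $T\cap N$;
\item $X\subseteq N$, and $r$ is sufficiently large in terms of $G$, $N$ and $T$.
\end{itemize}
For $H\le G$ put $D_H(z)=\pi_H(D(z))$. By Proposition \ref{Expansion}, this is a holomorphic family of bounded operators on a neighborhood of the disc $|z|\le1/r$. For real $z$ it is self-adjoint, and we denote the bottom of its spectrum by $m_H(z)$. When $H=G$ the operator is a scalar, which we call $d(z)$.

\begin{lem}\label{Upper}
Let $0<z_1\le1/r$. If $m_H(z)>0$ for all $z\in[0,z_1)$, then $\omega_H\le-\log z_1$.
\end{lem}

\begin{proof}
The function $\ip{D_H(z)^{-1}\delta_H}{\delta_H}$ is holomorphic near $[0,z_1)$. By \eqref{Poincare} it agrees with $P_H$ near $0$. By Pringsheim's theorem, the radius of convergence of $P_H$ is at least $z_1$.
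\end{proof}

\subsection{Subgroups containing $N$}
If $H\ge N$, then $X$ acts trivially on $G/H$, and $\pi_H(D_X(z))$ is the scalar $(1-(2r-1)z)/(1+z)$. Hence
$$
D_H'(z)=-\frac{2r}{(1+z)^2}-\pi_H(\mathbf T)+\pi_H(E'(z)).
$$
By \eqref{Ebound} we have $\|E'(z)\|_1\le C_0/r$ for $|z|\le1/r$. For large $r$ it follows that
\begin{equation}\label{Derivative}
\|D_H'(z)+2r\|\le r/2\qquad\text{for all }H\ge N\text{ and }|z|\le1/r .
\end{equation}

\begin{prop}\label{Cogrowth}
Let $N\le H\le G$. Then $m_H$ is strictly decreasing on $[-1/r,1/r]$ and has a unique zero $z_H$ there. Moreover $\frac2{5r}\le z_H\le\frac2{3r}$, and $\e^{-\omega_H}=z_H$.
\end{prop}

\begin{proof}
We have $m_H(0)=1$, and by \eqref{Derivative} the difference quotients of $m_H$ lie between $-5r/2$ and $-3r/2$. This proves everything except the last equality. Lemma \ref{Upper} gives $\e^{-\omega_H}\ge z_H$.

Suppose that the inequality is strict, and put $R=\min\{\e^{-\omega_H},1/r\}>z_H$. The elements of $G$ sending one given point of $G/H$ to another form a set $aHb$. So for every finitely supported unit vector $f\in\ell^2(G/H)$, the series
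$$
\varphi_f(z)=\sum_{g\in G}z^{|g|}\ip{\pi_H(g)f}{f}
$$
defines a holomorphic function on the disc $|z|<R$.

Integrating \eqref{Derivative} along the segment from $\operatorname{Re}z$ to $z$ gives $|\operatorname{Im}\ip{D_H(z)v}{v}|\ge r|\operatorname{Im}z|\,\|v\|^2$ for all $v$. Hence, for non-real $z$, the operator $D_H(z)$ is invertible and
$$
\|D_H(z)^{-1}\|\le\frac1{r|\operatorname{Im}z|}.
$$
It is also invertible for real $z<z_H$. By analytic continuation from $0$, we have $\varphi_f(z)=\ip{D_H(z)^{-1}f}{f}$ on the slit disc $\{|z|<R\}\setminus[z_H,R)$.

Fix $0<\rho<R-z_H$. On the circle $|z-z_H|=\rho$ we have $|(z-z_H)^2-\rho^2|=2\rho|\operatorname{Im}z|$, and therefore
$$
\bigl|\bigl((z-z_H)^2-\rho^2\bigr)\varphi_f(z)\bigr|\le2\rho/r .
$$
By the maximum principle, the same bound holds inside the circle. For real $z\in(z_H-\rho/2,z_H)$ it gives $\ip{D_H(z)^{-1}f}{f}\le8/(3\rho r)$. Taking the supremum over $f$, we get $m_H(z)\ge3\rho r/8$ for all such $z$. This contradicts $m_H(z_H)=0$.
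\end{proof}

\subsection{The remaining subgroups}
If $H\cap N$ has finite index in $N$, then $H$ has finite index in $HN$, so $\omega_H=\omega_{HN}$. All other subgroups stay away from the top of the spectrum. This is the mechanism of the gap theorem in \cite{CDS}, and in our setting it has a short proof.

\begin{lem}\label{KernelGap}
There is $s_1>0$ such that $\omega_H\le\omega_G-s_1$ whenever $H\cap N$ has infinite index in $N$.
\end{lem}

\begin{proof}
As $N$ is normal, all its orbits on $G/H$ are infinite. By \eqref{Kazhdan}, we have $\sharp T-\pi_H(\mathbf T)\ge\kappa$ for some $\kappa>0$ depending only on $N$ and $T$. Also $2r-\pi_H(\mathbf X)\ge0$. For $0\le z\le1/r$ and $r\ge4C_0/\kappa$, Proposition \ref{Expansion} now gives
$$
m_H(z)\ge d(z)+\kappa z-2C_0z^2\ge d(z)+\kappa z/2 .
$$
The right-hand side does not depend on $H$. It is positive on $[0,z_G]$, and hence on $[0,z_1)$ for some $z_1\in(z_G,1/r]$. We conclude by Lemma \ref{Upper} and the equality $\omega_G=-\log z_G$.
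\end{proof}

\section{Bottom of the spectrum for actions of $A*\Z$}\label{SecEigen}
This section does not involve the hyperbolic group. The setting is as follows.
\begin{itemize}
\item $A$ is an infinite simple group with property (T), generated by non-trivial elements $a_1,\dots,a_l$. We write $\kappa_A$ for the corresponding constant in \eqref{Kazhdan}.
\item $Q=A*\langle\tau\rangle$, with $\tau$ of infinite order, carries the word length for $\{a_i^{\pm1},\tau^{\pm1}\}$. The homomorphism $\chi:Q\to\Z$ kills $A$ and sends $\tau$ to $1$.
\item $0<\theta<1/2$, $\epsilon=\theta/260$, and $M\ge128/(\theta\kappa_A)$.
\item $(e_q)_{q\in Q}$ are real numbers with $e_q=e_{q^{-1}}$ and $\sum_q|e_q|\,8^{|q|}\le\epsilon$.
\end{itemize}
Define
$$
\Delta=2-\tau-\tau^{-1},\qquad\Delta_A=\sum_{i=1}^l(2-a_i-a_i^{-1}),\qquad L=\Delta+M\Delta_A+\sum_qe_q(1-q),
$$
and set
$$
\sigma=1+\frac12\sum_qe_q\chi(q)^2\in[1-\epsilon,1+\epsilon].
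$$
For a $Q$--set $Y$, let $\lambda(Y)$ be the bottom of the spectrum of $L$ on $\ell^2(Y)$. All our operators are real and symmetric, so we work with real-valued functions.

\begin{defn}
Let $W\subseteq Y$ be the set of points not fixed by $A$. The \textit{width} $k(Y)$ is the least $k\ge1$ such that $\{\tau y,\dots,\tau^ky\}$ meets $W$ for every $y\in Y$. If there is no such $k$, we set $k(Y)=\infty$.
\end{defn}

\begin{prop}\label{Eigenvalue}
Let $Y$ be an infinite transitive $Q$--set, and let $k\ge14/\theta$ be an integer.
\begin{enumerate}
\item If $k(Y)\ge k$, then $\lambda(Y)\le\sigma\pi^2/(k-\theta)^2$.
\item If $k(Y)\le k$, then $\lambda(Y)\ge\sigma\pi^2/(k+\theta)^2$.
\end{enumerate}
\end{prop}

\subsection{Reduction to the orbits of $\tau$}
Since $A$ has no proper subgroup of finite index, all its orbits in $W$ are infinite. By \eqref{Kazhdan},
\begin{equation}\label{Wall}
\Delta_A\ge\kappa_A1_W ,
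\end{equation}
where functions on $Y$ act by multiplication. Define the \textit{depth} of $y\in Y$ by $h(y)=\inf\{|j|:\tau^jy\in W\}$, and put $V(y)=\epsilon\,8^{-h(y)}$.

\begin{lem}\label{Comparison}
As operators on $\ell^2(Y)$,
$$
-\epsilon\Delta^2-V\ \le\ L-\sigma\Delta-M\Delta_A\ \le\ \epsilon\Delta^2+V .
$$
\end{lem}

\begin{proof}
The middle term equals $Z_1+Z_2$, where
$$
Z_1=\sum_qe_q\Bigl(1-\tau^{\chi(q)}-\tfrac12\chi(q)^2\Delta\Bigr),\qquad Z_2=\sum_qe_q(\tau^{\chi(q)}-q).
$$
For $|\xi|\le\pi$ put $s=2-2\cos\xi$, so that $\xi^2\le\pi^2s/4$. For $n\in\Z$, Taylor's formula gives
$$
|1-\cos n\xi-\tfrac12n^2s|\le n^4\xi^4/12\le n^4s^2\le8^{|n|}s^2 .
$$
Since $e_q=e_{q^{-1}}$ and $|\chi(q)|\le|q|$, the spectral theorem for $\tau$ yields $-\epsilon\Delta^2\le Z_1\le\epsilon\Delta^2$.

Now fix $q$ and write $\chi=\chi(q)$. If $h(y)\ge|q|$, then applying a geodesic word letter by letter shows that $qy=\tau^\chi y$ and $q^{-1}y=\tau^{-\chi}y$. It follows that whenever $qy\ne\tau^\chi y$, each of the points $y$, $qy$ and $\tau^\chi y$ has depth less than $|q|$. By the Cauchy--Schwarz inequality,
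$$
|\ip{(\tau^\chi-q)f}{f}|=\Bigl|\sum_yf(y)\bigl(f(\tau^\chi y)-f(qy)\bigr)\Bigr|\le2\sum_{h(y)<|q|}f(y)^2 .
$$
Finally, $2\sum_{|q|>h(y)}|e_q|\le2\epsilon\,8^{-h(y)-1}\le V(y)$. Summing over $q$ gives $-V\le Z_2\le V$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition \ref{Eigenvalue}(1)]
There is $y\in Y$ such that the points $y_j=\tau^jy$ are fixed by $A$ for $0<j<k$. The points $y_0,\dots,y_k$ are distinct, except that possibly $y_0=y_k$. Indeed, otherwise the $\tau$--orbit of $y$ would be a finite set of $A$--fixed points, hence a finite $Q$--orbit.

Let $f(y_j)=\sin(\pi j/k)$ for $0<j<k$, and let $f=0$ elsewhere. Then $\|f\|^2=k/2$ and $\Delta_Af=0$. On the support of $f$ we have $\Delta f=(2-2\cos(\pi/k))f$. Off the support, $\Delta f$ vanishes except at $y_0$ and $y_k$, and its squares there sum to at most $4\sin^2(\pi/k)$. Thus
$$
\ip{\Delta f}{f}\le\frac{\pi^2}{k^2}\|f\|^2,\qquad\|\Delta f\|^2\le\Bigl(\frac{\pi^4}{k^4}+\frac{8\pi^2}{k^3}\Bigr)\|f\|^2 .
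$$
Since $h(y_j)\ge\min\{j,k-j\}$, we also have
$$
\ip{Vf}{f}\le\frac{2\pi^2\epsilon}{k^2}\sum_{j\ge1}j^28^{-j}\le\frac{4\pi^2\epsilon}{k^3}\|f\|^2 .
$$
Lemma \ref{Comparison} now gives
\[
\lambda(Y)\le\frac{\sigma\pi^2}{k^2}+\frac{200\epsilon}{k^3}\le\sigma\pi^2\Bigl(\frac1{k^2}+\frac{2\theta}{k^3}\Bigr)\le\frac{\sigma\pi^2}{(k-\theta)^2}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
Put $B=32/\theta$, and consider the quadratic form
$$
\mathcal E(g)=\ip{\Delta g}{g}+B\|1_Wg\|^2-4\ip{Vg}{g}.
$$

\begin{lem}\label{Wirtinger}
If $k(Y)\le k$, then $\|g\|^2\le\Lambda\,\mathcal E(g)$ for all $g\in\ell^2(Y)$, where $\Lambda=(k+\theta/2)^2/\pi^2+1/3$.
\end{lem}

\begin{proof}
Cut the $\tau$--orbits at the points of $W$. Each resulting segment has the form $y,\tau y,\dots,\tau^my$, where $y\in W$ and $m\le k$ is the first return time of $y$ to $W$. Every point of $W$ occurs once as an initial point and once as a terminal point. On a given segment write $g_j=g(\tau^jy)$ and $b_j=g_{j+1}-g_j$. Then $\|g\|^2$ is the sum over all segments of
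$$
I=\frac12\sum_{j=0}^{m-1}(g_j^2+g_{j+1}^2),
$$
and $\mathcal E(g)$ is at least the sum over all segments of
\begin{equation}\label{Segment}
\sum_{j=0}^{m-1}b_j^2+\frac B2(g_0^2+g_m^2)-4\epsilon\sum_{j=0}^m(8^{-j}+8^{-(m-j)})g_j^2 .
\end{equation}

We first absorb the negative term. From $g_j^2\le(j+1)(g_0^2+\sum_{i<j}b_i^2)$ and $j+1\le2^j$ we get
$$
\sum_{j=0}^m8^{-j}g_j^2\le2g_0^2+\sum_{i=0}^{m-1}2^{-i}b_i^2,
$$
and similarly from the other end. Since $8\epsilon\le B/4$, the expression \eqref{Segment} is at least
$$
J=\sum_{j=0}^{m-1}c_jb_j^2+\frac B4(g_0^2+g_m^2),\qquad c_j=1-4\epsilon(2^{-j}+2^{-(m-1-j)})\in[\tfrac12,1].
$$

Now divide an interval into consecutive pieces of lengths $4/B,\ 1/c_0,\dots,1/c_{m-1},\ 4/B$. As $1/c_j\le1+2(1-c_j)$, its total length satisfies
$$
\ell\le m+32\epsilon+8/B\le k+\theta/2 .
$$
Let $u$ be the piecewise affine function on this interval with values $0,g_0,\dots,g_m,0$ at the nodes. Then $\int(u')^2=J$. Using $1/c_j\ge1$ and $c_j\ge1/2$, we find
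$$
\int u^2\ge\sum_{j=0}^{m-1}\frac{g_j^2+g_jg_{j+1}+g_{j+1}^2}{3}=I-\frac16\sum_{j=0}^{m-1}b_j^2\ge I-\frac J3 .
$$
Since $u$ vanishes at both ends, Wirtinger's inequality gives $\int u^2\le(\ell/\pi)^2J$. Hence $I\le\Lambda J$, and the lemma follows by summing over the segments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Eigenvalue}(2)]
It remains to deal with the term $\epsilon\Delta^2$ in Lemma \ref{Comparison}. We do so by smoothing. Let $\beta=4\epsilon$. Since $\sigma\beta\ge\epsilon(1+4\beta)$, we have
$$
\sigma s-\epsilon s^2\ge\frac{\sigma s}{1+\beta s}\qquad\text{for }0\le s\le4 .
$$
Combine this with Lemma \ref{Comparison}, with \eqref{Wall}, and with the bounds $\frac12\le\sigma\le2$ and $M\kappa_A\ge4B$. We obtain
$$
\sigma^{-1}L\ge\Delta(1+\beta\Delta)^{-1}+2B1_W-2V .
$$
Given $f\in\ell^2(Y)$, write $f=g+v$ with $g=(1+\beta\Delta)^{-1}f$ and $v=\beta\Delta g$. Then
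$$
\ip{\Delta(1+\beta\Delta)^{-1}f}{f}=\ip{\Delta g}{g}+\beta^{-1}\|v\|^2 .
$$
Pointwise we have $\frac12g^2-v^2\le f^2\le2g^2+2v^2$ and $V\le\epsilon$. Therefore
$$
\sigma^{-1}\ip{Lf}{f}\ge\mathcal E(g)+(\beta^{-1}-2B-4\epsilon)\|v\|^2\ge\mathcal E(g)+\|v\|^2,
$$
because $\beta^{-1}-2B=1/\theta\ge2$. By Lemma \ref{Wirtinger} and the Cauchy--Schwarz inequality,
$$
\|f\|^2\le\Bigl(\sqrt{\Lambda\,\mathcal E(g)}+\|v\|\Bigr)^2\le(\Lambda+1)\bigl(\mathcal E(g)+\|v\|^2\bigr)\le(\Lambda+1)\,\sigma^{-1}\ip{Lf}{f}.
$$
Finally, $\pi^2(\Lambda+1)=(k+\theta/2)^2+4\pi^2/3\le(k+\theta)^2$, since $k\theta\ge14>4\pi^2/3$.
\end{proof}

\section{Completion of the proof of Theorem \ref{MainThm}}\label{SecEnd}
Let $G$, $N$ and $Q=A*\langle\tau\rangle$ be as in \eqref{Rips}. Fix $0<\theta<1/2$. It suffices to prove the theorem with $2\theta$ in place of $\theta$. We use the notation of \S\ref{SecEigen}, with $M$ an integer.

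\subsection{The generating set}
Let $T$ consist of the following elements and their inverses: finitely many non-trivial generators of $N$, one lift of $\tau$, and $M$ lifts of each $a_i$. Since $N$ is infinite and $G$ is torsion-free, we can choose the lifts so that they and their inverses are all distinct. The image of $\sharp T-\mathbf T$ in $\Z Q$ is then $\Delta+M\Delta_A$.

Next choose $r$ so large that \S\ref{SecInverse} and \S\ref{SecCogrowth} apply and $C_0/r\le\epsilon$. Let $X\subseteq N$ be a $\frac16$--sparse set with $2r$ elements, given by Proposition \ref{Sparse}. Set $S=T\cup X$.

For $0<z\le1/r$, write the image of $-E(z)/z$ in $\ell^1(Q)$ as $\sum_qe_q(z)q$. Each element of $S$ maps to an element of length at most one in $Q$. So Proposition \ref{Expansion} gives
$$
e_q(z)=e_{q^{-1}}(z),\qquad\sum_q|e_q(z)|\,8^{|q|}\le C_0z\le\epsilon .
$$
Thus \S\ref{SecEigen} applies for each such $z$. Denote the resulting objects by $L_z$, $\sigma(z)$ and $\lambda_z(Y)$. The function $\sigma(z)$ is real-analytic by \eqref{Ebound}.

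Let $H\ge N$, and view $Y=G/H$ as a transitive $Q$--set. The term $D_X(z)$ acts by the same scalar on $\ell^2(Y)$ as in the trivial representation. Proposition \ref{Expansion} therefore gives
$$
D_H(z)=d(z)+zL_z .
$$
By Proposition \ref{Cogrowth}, the number $z_H=\e^{-\omega_H}$ satisfies $d(z_H)+z_H\lambda_{z_H}(Y)=0$. We rewrite this as
\begin{equation}\label{Phi}
\Phi(z_H)=\frac{\lambda_{z_H}(Y)}{\pi^2\sigma(z_H)},\qquad\text{where}\quad\Phi(z)=-\frac{d(z)}{\pi^2z\,\sigma(z)} .
\end{equation}
The analytic function $\Phi$ does not depend on $H$. By \eqref{Derivative}, it vanishes at $z_G$, has $\Phi'(z_G)>0$, and is positive on $(z_G,1/r]$. Set $c=1/(z_G\Phi'(z_G))$. Then $\Phi(z_G\e^s)=s/c+O(s^2)$, and so
\begin{equation}\label{Asymptotic}
\Phi(z_G\e^s)^{-1/2}=\sqrt{c/s}+O(\sqrt s)\qquad\text{as }s\searrow0 .
\end{equation}

\subsection{Proof of (1)}
Let $k_1=\lceil14/\theta\rceil$, and let $s_1$ be given by Lemma \ref{KernelGap}. Choose $0<s_0<s_1$ so small that, for $0<s\le s_0$, the left-hand side of \eqref{Asymptotic} exceeds $k_1+\theta$ and the error term is at most $\theta$ in absolute value.

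Let $H\le G$ with $s=\omega_G-\omega_H\in(0,s_0]$. By Lemma \ref{KernelGap}, the subgroup $H$ has finite index in $HN$, so we may assume $H\ge N$. Then $z_H=z_G\e^s$, and $Y=G/H$ is infinite because $s>0$.

If $k(Y)=\infty$, then Proposition \ref{Eigenvalue}(1) and \eqref{Phi} give $\Phi(z_H)\le0$, which is false. If $k(Y)\le k_1$, then Proposition \ref{Eigenvalue}(2) gives $\Phi(z_H)^{-1/2}\le k_1+\theta$, contrary to the choice of $s_0$. So $k_1<k(Y)<\infty$, and both parts of Proposition \ref{Eigenvalue} apply with $k=k(Y)$. They give
\begin{equation}\label{Window}
\bigl|\Phi(z_H)^{-1/2}-k(Y)\bigr|\le\theta .
\end{equation}
By \eqref{Asymptotic}, we conclude that $|n(H)-k(Y)|\le2\theta$.

\subsection{Proof of (2)}
The kernel of $\chi$ is the free product of the groups $A_j=\tau^{-j}A\tau^j$, $j\in\Z$. For $k\ge k_1$, let $Q_k=A_1*\cdots*A_{k-1}$, and let $H_k$ be its preimage in $G$. The group $H_k$ is finitely generated because $N$ and $A$ are, and it has infinite index.

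We claim that $Y=Q/Q_k$ has width $k$. A point $qQ_k$ is fixed by $A$ if and only if $q^{-1}Aq\le Q_k$. This holds for $q=\tau,\dots,\tau^{k-1}$, so $k(Y)\ge k$. Conversely, $q^{-1}Aq$ is conjugate to $A_{\chi(q)}$ within $\ker\chi$. Retracting $\ker\chi$ onto this free factor shows that $q^{-1}Aq\le Q_k$ forces $1\le\chi(q)\le k-1$. The function $\chi$ descends to $Y$ and increases by one under $\tau$. Hence $k(Y)\le k$, and the claim follows.

By Proposition \ref{Eigenvalue} and \eqref{Phi}, the number $\Phi(z_{H_k})$ is positive and satisfies \eqref{Window} with $k(Y)=k$. In particular it tends to $0$ as $k\to\infty$. The only zero of the continuous function $\Phi$ in $[z_G,1/r]$ is $z_G$. So $z_{H_k}>z_G$ and $z_{H_k}\to z_G$. For large $k$ we thus have $0<\omega_G-\omega_{H_k}\le s_0$, and \eqref{Asymptotic} gives $|n(H_k)-k|\le2\theta$. Theorem \ref{MainThm} is proved.\qed

\end{document}
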